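\documentclass[11pt]{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Arr}{\mathcal{A}}

\title{Bi-Lipschitz pieces and dimension of projective metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every projective metric on an $n$-simplex embeds into $\R^n$ outside a set of arbitrarily small Hausdorff content, with a bi-Lipschitz constant that does not depend on the metric. We also show that projective metrics have Nagata dimension $n$ when $n\le 3$, whereas for $n\ge 4$ the generic one has infinite Nagata dimension on every nonempty open set.
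\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega\subseteq\R^n$ be a convex domain, $n\ge 2$. A continuous metric $d$ on $\Omega$ is \emph{projective} if the points $z$ with $d(x,z)+d(z,y)=d(x,y)$ are exactly those of the segment $[x,y]$. These metrics are the subject of Hilbert's fourth problem. Busemann~\cite{Bu} obtained many of them from positive measures $\nu$ on the space of hyperplanes, by setting
\[
d_\nu(x,y)=\nu(\{H\colon H\cap[x,y]\ne\emptyset\}).
\]
In the plane all projective metrics are of this \emph{Busemann type}~\cite{Al,Am,Po}. In higher dimensions there are others, even among norms.

Kovalev~\cite{Ko} proved that $(\Omega,d_\nu)$ has a bi-Lipschitz embedding into $\R^n$ if the identity map to the Euclidean metric is locally $\eta$-quasisymmetric. He asked whether the positivity of $\nu$ can be dropped, and whether the doubling condition alone yields an embedding into $\R^n$, or at least into some $\R^N$. Our first theorem requires neither positivity, nor quasisymmetry, nor doubling. In exchange, it allows an exceptional set of small Hausdorff content $\Hm^n_\infty$. Contents, measures and diameters in $\Omega$ refer to $d$.

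\begin{theorem}\label{main}
For all $n,m\in\mathbb N$ and $\varepsilon>0$ there is $L=L(n,m,\varepsilon)$ with the following property. Let $d$ be a projective metric on a convex domain $\Omega\subseteq\R^n$, and let $P$ be the convex hull of at most $m$ points of $\Omega$. Then there is a compact set $E\subseteq P$ such that
\[
\Hm^n_\infty(P\setminus E)\le\varepsilon\,(\diam P)^n
\]
and $(E,d)$ admits an $L$-bi-Lipschitz embedding into $\R^n$.
\end{theorem}

For comparison, a ball of radius $r$ contained in $P$ has content at least $c(n)r^n$ (Lemma~\ref{coord}). The theorem implies that every projective metric is countably $n$-rectifiable. For complete doubling metrics it provides the embedding sought in~\cite{Ko} on an arbitrarily large fraction of every ball, though not on the whole ball.

\begin{corollary}\label{doubling}
A complete doubling projective metric on $\Omega\subseteq\R^n$ is Ahlfors $n$-regular. For every $\varepsilon>0$, each ball $B$ has a subset $E$ with $\Hm^n(B\setminus E)\le\varepsilon\Hm^n(B)$ that admits an $L$-bi-Lipschitz embedding into $\R^n$. Here $L$ depends only on $n$, $\varepsilon$ and the doubling constant.
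\end{corollary}

If nothing may be discarded, Euclidean targets are insufficient for general projective metrics, as the hyperbolic space shows. One may still hope for an embedding into a finite-dimensional target of another kind, such as a symmetric space or a product of trees. The relevant invariant is the following.

\begin{definition}\label{nagata}
An \emph{$s$-chain} in a metric space $X$ is a finite sequence in which consecutive points are at distance less than $s$. The \emph{Nagata dimension} $\dim_N X$ is the least $k$ for which there is a constant $c$ such that, for every $s>0$, the space $X$ has a coloring with $k+1$ colors whose monochromatic $s$-chains have diameter at most $cs$. Replacing $cs$ with an arbitrary finite function of $s$ defines the \emph{asymptotic dimension}.
\end{definition}

By the work of Lang and Schlichenmaier~\cite{LS}, the Nagata dimension is a quasisymmetric invariant, and $\dim_N(X,d)\le k$ implies that $(X,d^\alpha)$ has a bi-Lipschitz embedding into a product of $k+1$ metric trees for all small $\alpha>0$. It is finite for doubling spaces, trees, Euclidean buildings, homogeneous Hadamard manifolds, and finite products of these. Our second theorem determines the dimensions in which it is finite for all projective metrics.

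\begin{theorem}\label{threshold}
Let $\Omega\subseteq\R^n$ be a convex domain.
\begin{enumerate}[(i)]
\item If $n\le3$, then $\dim_N(\Omega,d)=n$ for every projective metric $d$.
\item If $n\ge4$, there is a measure $\nu$ with smooth positive density such that $(\R^n,d_\nu)$ is complete and has infinite asymptotic dimension.
\item If $n\ge4$, a generic projective metric on $\Omega$ has infinite Nagata dimension on every nonempty open set.
\end{enumerate}
\end{theorem}

Genericity is meant in the sense of Baire, for the topology of locally uniform convergence. Thus, for $n\le3$ a snowflake of any projective metric embeds into a product of $n+1$ trees. For $n\ge4$, typically no nonempty open set embeds even quasisymmetrically into any of the spaces listed above, and the metric in~(ii) does not embed into them coarsely. In particular, the exceptional set in Theorem~\ref{main} is unavoidable.

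The closest precedent for Theorem~\ref{main} is G.~C.~David's theorem~\cite{Da} on big bi-Lipschitz pieces of Ahlfors regular, linearly locally contractible manifolds. See~\cite{DS,BHS} for the theory of such pieces, and~\cite{SW,BMW} for qualitative rectifiability of metric manifolds of finite volume. The quantitative results in~\cite{Da,DS,BHS} assume Ahlfors regularity, which is not available here. Part~(i) of Theorem~\ref{threshold} is due to J{\o}rgensen and Lang~\cite{JL} when $n=2$. For $n=3$ we combine their treatment of Hadamard $3$-manifolds with a theorem of Davies~\cite{Dav}. Parts~(ii) and~(iii) come from hyperplane arrangements in $\R^4$ whose chamber graphs, taken as a family, have infinite asymptotic dimension. In contrast, Wright~\cite{Wr} bounded the asymptotic dimension of a CAT(0) cube complex, where distance is also a count of hyperplanes, by its dimension. Three-dimensional CAT(0) spaces of infinite Nagata dimension were recently found by Stadler~\cite{St}.

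Section~\ref{prel} contains volume estimates, from which Theorem~\ref{main} and Corollary~\ref{doubling} are derived in \S\ref{pieces}. Theorem~\ref{threshold} is proved in \S\ref{low} and \S\ref{examples}, which can be read independently of the rest. Some questions are raised in \S\ref{remarks}.

\section{Preliminaries}\label{prel}

Fix a projective metric $d$ on $\Omega$. Being continuous and additive along segments, it induces the Euclidean topology. We write $B(x,r)$ for open balls of $d$ and $D(z,r)$ for open Euclidean balls. The Lebesgue measure of a set $A$ is $\abs{A}$, and $\Hm^k_\infty(A)$ is the infimum of $\sum(\diam A_i)^k$ over countable covers of $A$. The letters $C$ and $c$ stand for positive constants whose values may change. Unless stated otherwise, they depend only on $n$ and, when a polytope is involved, on the bound $m$ for its number of vertices.

\begin{lemma}\label{hull}
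The convex hull of $B(x,r)$ is contained in $B(x,(n+1)r)$.
\end{lemma}

\begin{proof}
For $z\in[a,b]$ we have
\[
2d(x,z)\le d(x,a)+d(x,b)+d(a,b)\le 2d(x,a)+2d(x,b).
\]
By induction, $d(x,z)\le\sum d(x,a_i)$ whenever $z$ is a convex combination of the points $a_i$. By Carath\'eodory's theorem, $n+1$ points suffice.
\end{proof}

The next lemma takes the place of the integral map used in~\cite{Ko}.

\begin{lemma}\label{coord}
For every $x\in\Omega$ there is a map $f\colon\Omega\to\R^n$ with $1$-Lipschitz components such that $f(x)=0$ and
\begin{equation}\label{coord1}
\abs{f(y)}\ge2^{-n}d(x,y),\qquad y\in\Omega.
\end{equation}
If $B(x,r)$ has compact closure in $\Omega$, then $\deg(f,B(x,r),z)=1$ for all $z\in D(0,2^{-n}r)$, and
\begin{equation}\label{lower}
\Hm^n(B(x,r))\ge\Hm^n_\infty(B(x,r))\ge cr^n.
\end{equation}
\end{lemma}

\begin{proof}
Assume $x=0$ and let $\Omega_k=\{y\in\Omega\colon y_{k+1}=\dots=y_n=0\}$. Define
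\[
f_k(y)=\sgn(y_k)\dist(y,\Omega_{k-1}),\qquad y\in\Omega_k.
\]
This function is $1$-Lipschitz, because a segment in $\Omega_k$ along which $y_k$ changes sign meets $\Omega_{k-1}$. Extend it to a $1$-Lipschitz function on $\Omega$, and let $f=(f_1,\dots,f_n)$.

Put $M_k=\max_{i\le k}\abs{f_i}$ and $M_0=0$. We claim that $d(0,y)\le(2^k-1)M_k(y)$ on $\Omega_k$. If this holds for $k-1$, then for $y\in\Omega_k$ and $y'\in\Omega_{k-1}$
\[
d(0,y)\le d(y,y')+(2^{k-1}-1)\bigl(M_{k-1}(y)+d(y,y')\bigr).
\]
Taking the infimum over $y'$ proves the claim, and with it~\eqref{coord1}.

If $y_k$ is the last nonzero coordinate of $y\ne0$, then $f_k(y)$ has the sign of $y_k$. Hence the linear homotopy between $f$ and the identity vanishes only at $0$, and $\deg(f,B(x,r),0)=1$. By~\eqref{coord1}, the degree is constant on $D(0,2^{-n}r)$. So this ball is covered by the image of $B(x,r)$ under a $\sqrt n$-Lipschitz map, which gives~\eqref{lower}.
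\end{proof}

Lemma~\ref{coord} applies equally to the restriction of $d$ to an affine subspace. For a convex polytope $P\subset\Omega$, let $\partial P$ be its relative boundary. If $x\in P$ and $r\le\dist(x,\partial P)$, then the part of $B(x,r)$ in the affine hull of $P$ lies in $P$, because a segment from $x$ that leaves $P$ crosses $\partial P$.

\begin{lemma}\label{volume}
Let $P\subset\Omega$ be a $k$-dimensional convex polytope with at most $m$ vertices. For $0<s\le\diam P$, every $s$-separated subset of $P$ has at most $C(\diam P/s)^k$ points. In particular, $\Hm^k(P)\le C(\diam P)^k$.
\end{lemma}

\begin{proof}
The case $k\le1$ is clear. Let $k\ge2$, and work in the affine hull of $P$.

Suppose first that near $P$ the metric comes from a smooth, strongly convex Finsler norm. Let $\vol_k(P)$ be the symplectic volume of the unit codisc bundle over $P$. Up to normalization this is the Holmes--Thompson volume~\cite{AT}. By John's theorem it is comparable to $\Hm^k(P)$, with constants that depend only on $k$. The Liouville measure of the unit cosphere bundle over $P$ is $k\vol_k(P)$. By Santal\'o's formula, it equals the integral of the length of the geodesic chord over all inward unit covectors on $\partial P$. Restriction to a facet $Q$ identifies these covectors, together with their measure, with the unit codisc bundle of $Q$. Chords are segments, so their length is at most $\diam P$. Therefore
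\[
k\vol_k(P)\le\diam P\sum_Q\vol_{k-1}(Q),
\]
and $\Hm^k(P)\le C(\diam P)^k$ by induction.

Now consider an $s$-separated subset of $P$. Its points at distance at least $s/4$ from $\partial P$ are the centers of disjoint balls of radius $s/4$ in $P$. By~\eqref{lower} there are at most $C(\diam P/s)^k$ of them. Moving each of the other points to a nearest point of $\partial P$ produces an $s/2$-separated subset of the union of the facets. Induction on $k$ completes the smooth case.

For general $d$ we use smoothing, as in~\cite{Po}. Let $\rho_\delta$ be smooth probability densities on the affine group whose supports shrink to the identity as $\delta\to0$. On a convex neighborhood of $P$ set
\[
d_\delta(x,y)=\int d(gx,gy)\rho_\delta(g)\,dg+\delta\abs{x-y}.
\]
This is a projective metric. It is smooth off the diagonal, since the group is transitive on pairs of distinct points. By additivity, its norm at $(x,v)$ equals $\partial_t|_{t=0}\,d_\delta(x-\tau v,x+tv)$ for small $\tau>0$, and hence is smooth for $v\ne0$. The triangle inequality makes the contribution of the integral convex in $v$, and the last term makes the norm strongly convex. Since $d_\delta\to d$ uniformly on $P\times P$, the bound for separated sets passes to $d$. Maximal separated sets then give the bound for $\Hm^k(P)$.
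\end{proof}

We will also use Eilenberg's inequality~\cite[2.10.25]{Fe}. If $h$ is an $L$-Lipschitz map from a metric space $X$ to $\R^k$ or $S^k$, $k\le n$, then
\begin{equation}\label{eilenberg}
\int^*\Hm^{n-k}(h^{-1}(z))\,d\Hm^k(z)\le CL^k\,\Hm^n(X).
\end{equation}

\section{Bi-Lipschitz pieces}\label{pieces}

We begin by finding one piece of definite size in any ball whose volume is under control. The proof compares nearby fibers of a Lipschitz map, in the spirit of the slicing argument of Ambrosio and Kirchheim~\cite{AK}. It ends with a random version of Jones's coding argument~\cite{Jo}.

\begin{proposition}\label{piece}
Suppose that $B=B(x,r)$ has compact closure in $\Omega$ and $\Hm^n(B)\le Kr^n$. Then there is a compact set $F\subset B$ with $\Hm^n(F)\ge\theta r^n$ that admits an $L_0$-bi-Lipschitz embedding into $\R^n$. The constants $\theta>0$ and $L_0$ depend only on $n$ and $K$.
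\end{proposition}

\begin{proof}
Rescale $d$ so that $r=1$. Take $f$ from Lemma~\ref{coord}, let $\sigma$ be the pushforward of $\Hm^n|_B$ under $f$, and put $D=D(0,2^{-n-3})$. Then $f^{-1}(D)\subseteq B(x,1/8)$. By~\eqref{eilenberg} and the weak type inequality for the maximal function of $\sigma$, there is an integer $\lambda=\lambda(n,K)$ for which the set $A$ of all $z\in D$ satisfying
\begin{equation}\label{good}
\#f^{-1}(z)\le\lambda\qquad\text{and}\qquad\sigma(D(z,s))\le\lambda s^n\ \text{ for all }s>0
\end{equation}
has outer measure at least $\abs{D}/2$.

\emph{Step 1: paths with short preimages.} We claim that distinct points $z,w\in A$ can be joined by a path $\gamma\subset D(0,2^{-n-2})$ with
\begin{equation}\label{path}
\Hm^1(f^{-1}(\gamma))<C_1\lambda\abs{z-w},\qquad C_1=C_1(n).
\end{equation}
Let $s=\abs{z-w}$. For $j\ge0$, the set where $2^{-j-1}s\le\abs{f-z}<2^{-j}s$ lies in $B$ and has measure at most $\lambda(2^{-j}s)^n$. On this set the map $(f-z)/\abs{f-z}$ is $C2^js^{-1}$-Lipschitz. Apply~\eqref{eilenberg} and sum over $j$. Since $f^{-1}(z)$ is finite, we get
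\[
\int^*_{S^{n-1}}\Hm^1\bigl(f^{-1}([z,z+sv))\bigr)\,dv\le C\lambda s.
\]
The same holds with $w$ in place of $z$. Consider the $(n-1)$-disc of radius $s/2$ centered at $(z+w)/2$ and orthogonal to $z-w$. Its radial projections from $z$ and from $w$ are bi-Lipschitz up to the scale factor $s$, with absolute constants. By Chebyshev's inequality the disc contains a point $u$ for which $\gamma=[z,u]\cup[u,w]$ satisfies~\eqref{path}.

\emph{Step 2: choosing a point in each fiber.} Let $w\in A$. The local degrees of $f$ at the points of $f^{-1}(w)$ add up to $1$. For $t>0$, divide this fiber into \emph{$t$-clusters}, putting two points together if they are joined by a $t$-chain within the fiber. As $t$ decreases, the partition is refined finitely many times. Whenever a cluster of nonzero total degree splits, one of its parts has nonzero total degree. So we can choose $y(w)\in f^{-1}(w)$ whose $t$-cluster has nonzero total degree for every $t>0$. We claim that
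\begin{equation}\label{near}
\dist(y(w),f^{-1}(z))\le\Lambda\abs{z-w},\qquad z,w\in A,
\end{equation}
where $\Lambda=C_1\lambda^2$.

Let $z\ne w$, let $t=C_1\lambda\abs{z-w}$, and let $Z$ be the $t$-cluster of $y(w)$. By~\eqref{path}, the function $\dist(\cdot,Z)$ omits some value $\tau\in(0,t)$ on $f^{-1}(\gamma)$. Put $V=\{y\in B\colon\dist(y,Z)<\tau\}$. The choice of $\tau$ and~\eqref{coord1} show that $\gamma$ does not meet $f(\partial V)$. Also, $V\cap f^{-1}(w)=Z$. Hence
\[
\deg(f,V,z)=\deg(f,V,w)\ne0,
\]
and $V$ contains a point of $f^{-1}(z)$. Since $\diam Z\le(\lambda-1)t$, this proves~\eqref{near}.

\emph{Step 3: removing the bad scales.} Let $Y=\{y(w)\colon w\in A\}$. For $y\in Y$, let $I(y)$ be the set of integers $k$ such that $2^{k-1}\le d(y,y'')<2^{k+2}$ for some $y''$ in the same fiber as $y$. It consists of at most $3\lambda$ integers, all negative. If $y,y'\in Y$ satisfy
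\begin{equation}\label{badpair}
2^k\le d(y,y')<2^{k+1}\qquad\text{and}\qquad d(y,y')>2\Lambda\abs{f(y)-f(y')},
\end{equation}
then by~\eqref{near} the fiber of $y$ has a point within distance $d(y,y')/2$ of $y'$. Thus $k\in I(y)$, and by symmetry $k\in I(y')$.

For each $k<0$ choose a maximal $2^{k-1}$-separated set $N_k\subseteq Y$. The balls of radius $2^{k-2}$ about its points are disjoint, lie in $B$, and have measure at least $c2^{kn}$. On the other hand, \eqref{good} gives $\Hm^n(B\cap B(y,2^{k+3}))\le C\lambda2^{kn}$ for $y\in Y$. So at most $M=M(n,\lambda)$ points of $N_k$ lie within distance $2^{k+2}$ of any one of them. Color $N_k$ with $M$ colors so that distinct points at distance at most $2^{k+2}$ get different colors. Let $\chi_k(y)$ be the color of a point of $N_k$ at distance less than $2^{k-1}$ from $y\in Y$. Then $\chi_k(y)\ne\chi_k(y')$ whenever $2^k\le d(y,y')<2^{k+1}$.

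Pick colors $a_k$ independently and uniformly at random, and let
\[
Y'=\{y\in Y\colon\chi_k(y)=a_k\text{ for all }k\in I(y)\}.
\]
No pair of points of $Y'$ satisfies~\eqref{badpair}. Therefore $f$ is bi-Lipschitz with constant $\max(\sqrt n,2\Lambda)$ on the compact set $F=\overline{Y'}\subset B$.

Finally, split $Y$ into countably many classes $Y_i$ according to the set $I(y)$ and the colors $\chi_k(y)$, $k\in I(y)$. Each class is contained in $Y'$ with probability at least $M^{-3\lambda}$. The compact sets $f(\overline{Y_i})$ cover $A$, so they have disjoint Borel subsets of total measure at least $\abs{D}/2$. Taking expectations, we find a choice of colors with $\abs{f(F)}\ge M^{-3\lambda}\abs{D}/2$. Since $\Hm^n(F)\ge c\abs{f(F)}$, the proof is complete.
\end{proof}

Next we show that an embedded set can be enlarged by attaching such pieces to it. The amount of measure gained is independent of the current bi-Lipschitz constant, and this is what bounds the number of repetitions.

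\begin{proposition}\label{enlarge}
Let $P\subset\Omega$ be an $n$-dimensional convex polytope of diameter $1$, and let $\mu=\Hm^n|_P$. For $0<\delta<1$ and $K\ge1$ put
\[
G=\{x\in P\colon\dist(x,\partial P)\ge\delta,\ \ \mu(B(x,r))\le Kr^n\text{ for all }r>0\}.
\]
Suppose that $E\subseteq P$ is compact and nonempty, $g\colon E\to\R^n$ is $L$-bi-Lipschitz, and $\mu(G\setminus E)>\varepsilon$. Then there is a compact set $E'\subseteq P$ with $\mu(E')\ge\mu(E)+\beta\varepsilon$ that admits an $L'$-bi-Lipschitz embedding into $\R^n$. Here $\beta=\beta(n,\delta,K)>0$ and $L'=L'(n,\delta,K,L)$.
\end{proposition}

\begin{proof}
Apply the $5r$-covering lemma to the balls $B(x,3\dist(x,E))$ with $x\in G\setminus E$. We obtain finitely many points $x_j\in G\setminus E$ such that, with $R_j=\dist(x_j,E)\le1$, the balls $B(x_j,3R_j)$ are disjoint and
\begin{equation}\label{sum}
15^nK\sum_jR_j^n>\varepsilon.
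\end{equation}
Since $\Omega$ is geodesic, $d(x_i,x_j)\ge3(R_i+R_j)$ for $i\ne j$.

The ball $B(x_j,\delta R_j/2)$ lies in $P$. By Proposition~\ref{piece} it contains a compact set $F_j$ with $\mu(F_j)\ge2\theta'R_j^n$, where $\theta'=\theta'(n,\delta,K)>0$, and there is an $L_0$-bi-Lipschitz map $h_j\colon F_j\to\R^n$. After a translation, $\abs{h_j}\le L_0R_j$.

Let $e_j\in E$ be a point nearest to $x_j$. Since $g$ is $L$-bi-Lipschitz, we can choose $\eta=\eta(n,\theta',L)\in(0,1)$ so that
\[
\mu(E\cap B(e_j,\eta R_j))\le CL^{2n}\eta^nR_j^n\le\theta'R_j^n.
\]
Set
\[
E_0=E\setminus\bigcup_jB(e_j,\eta R_j),\qquad E'=E_0\cup\bigcup_jF_j.
\]
The sets $F_j$ are disjoint from $E$ and from one another. Hence $\mu(E')\ge\mu(E)+\theta'\sum R_j^n$, and~\eqref{sum} gives the required gain.

Define $g'=g$ on $E_0$, and
\[
g'=g(e_j)+\frac{\eta}{4LL_0}\,h_j\qquad\text{on }F_j.
\]
This map is bi-Lipschitz on $E_0$ and on each $F_j$, with controlled constants. To treat the other pairs, let $\pi\colon E'\to E$ fix $E_0$ and send $F_j$ to $e_j$. For $u\in F_j$ and $v\in E'\setminus F_j$ we have
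\[
d(u,\pi u)\le2R_j,\qquad d(u,v)\ge R_j/2,\qquad\rho:=d(\pi u,\pi v)\ge\eta R_j.
\]
The last two inequalities follow from the definitions of $R_j$ and $E_0$ when $v\in E_0$, and from $d(x_i,x_j)\ge3(R_i+R_j)$ when $v\in F_i$. Consequently,
\[
d(u,\pi u)\le\min\bigl(4d(u,v),\,2\rho/\eta\bigr),\qquad\abs{g'(u)-g(\pi u)}\le\frac{\rho}{4L}.
\]
These bounds also hold with $u$ and $v$ interchanged, trivially so if $v\in E_0$. It follows that
\[
\frac{\rho}{9}\le d(u,v)\le\Bigl(1+\frac4\eta\Bigr)\rho,\qquad
\frac{\rho}{2L}\le\abs{g'(u)-g'(v)}\le2L\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\dim P<n$, then $\Hm^n(P)=0$ by Lemma~\ref{volume} and there is nothing to prove. Otherwise normalize $\diam P=1$ and use the notation of Proposition~\ref{enlarge}. By Lemma~\ref{volume}, $\mu(P)\le C$.

The same lemma, applied to the facets, covers the $\delta$-neighborhood of $\partial P$ by $C\delta^{1-n}$ balls of radius $2\delta$. By the $5r$-covering lemma, the points $x\in P$ with $\mu(B(x,r))>Kr^n$ for some $r$ form a set of content at most $10^n\mu(P)/K$. We can therefore fix $\delta$ and $K$, depending only on $n,m,\varepsilon$, so that $\Hm^n_\infty(P\setminus G)\le\varepsilon/2$.

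Start with a one-point set $E$, and apply Proposition~\ref{enlarge} for as long as $\mu(G\setminus E)>\varepsilon/2$. Each step adds at least $\beta\varepsilon/2$ to $\mu(E)$. Thus the number of steps, and with it the final bi-Lipschitz constant, is bounded in terms of $n,m,\varepsilon$. The final set satisfies
\[
\Hm^n_\infty(P\setminus E)\le\Hm^n_\infty(P\setminus G)+\mu(G\setminus E)\le\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{doubling}]
Closed balls are compact. Cover $\overline{B}(x,2r)$ by balls $B(p_i,r/(n+1))$, $1\le i\le m$, centered in it, where $m$ depends only on $n$ and the doubling constant. Let $P$ be the convex hull of the points $p_i$. By Lemma~\ref{hull}, $\diam P\le Cr$.

Let $\{\varphi_i\}$ be a partition of unity subordinate to this cover, and define $\psi=\sum\varphi_ip_i\colon\overline{B}(x,2r)\to P$. By Lemma~\ref{hull}, the segment $[y,\psi(y)]$ lies in $B(y,r)$. When $y\in\partial B(x,2r)$, it therefore misses $B(x,r)$. So $\psi$ has degree $1$ at every point of $B(x,r)$, whence $B(x,r)\subseteq P$.

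Lemma~\ref{volume} and~\eqref{lower} now yield $cr^n\le\Hm^n(B(x,r))\le Cr^n$. The upper bound implies $\Hm^n\le C\Hm^n_\infty$ on all subsets of $\Omega$. It remains to apply Theorem~\ref{main} to $P$, with a small multiple of $\varepsilon$.
\end{proof}

\section{Low dimensions}\label{low}

We need three known results. The first is a case of the Hurewicz-type theorem of Brodskiy, Dydak, Levin and Mitra, and the second builds on the work of Fujiwara and Papasoglu.

\begin{enumerate}[(a)]
\item \cite[Theorem 1]{JL} Let $h\colon X\to\R$ be $1$-Lipschitz. Suppose that for some $c$ and all $r\in\R$, $s>0$, the set $h^{-1}([r,r+s))$ has a $3$-coloring whose monochromatic $s$-chains have diameter at most $cs$. Then $\dim_NX\le3$.
\item \cite[Theorem 2]{JL} A geodesic space that admits a continuous injection into $\R^2$ has Nagata dimension at most $2$.
\item \cite[Theorems 1.1 and 1.2]{Dav} There is an absolute constant $C_0$ such that the intersection graph of any finite family of path-connected subsets of $\R^2$ has a $3$-coloring in which the endpoints of every monochromatic path are at graph distance at most $C_0$.
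\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{threshold}\,(i)]
The Nagata dimension is at least the topological dimension~\cite{LS}, so only the upper bound is in question. For $n=2$ it is~(b). Let $n=3$ and fix $o\in\Omega$. We verify the assumption of~(a) for $h=d(o,\cdot)$. Put $A=h^{-1}([r,r+s))$. If $r<s$, then $\diam A\le4s$ and one color suffices.

Suppose $r\ge s$. For $x\in A$ the ball $B(x,s)$ misses $o$. Let $U_x\subseteq S^2$ be its radial projection from $o$. The sets $U_x$ are open and connected. Deleting a point from $S^2$ changes neither this fact nor their intersection graph, so (c) applies to any finite family of them.

If $d(x,y)<s$, then $U_x$ meets $U_y$. Conversely, if $U_x$ meets $U_y$, there are points $x'\in B(x,s)$ and $y'\in B(y,s)$ on a common ray from $o$. Then $d(x',y')=\abs{h(x')-h(y')}<3s$, and so $d(x,y)<5s$. Thus every finite subset of $A$ has a $3$-coloring whose monochromatic $s$-chains have diameter at most $5C_0s$. By the compactness of $\{1,2,3\}^A$, so does $A$.
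\end{proof}

\section{Examples}\label{examples}

For a finite set $\Arr$ of hyperplanes, and points $x,y$ that lie on none of them, let $d_\Arr(x,y)$ be the number of members of $\Arr$ separating $x$ from $y$. This is Busemann's construction for a counting measure.

\begin{example}\label{arrangement}
For all $k,m\ge1$ there exist a finite set $\Arr$ of hyperplanes in $\R^4$ and a finite set $X\subset\R^4\setminus\bigcup\Arr$ with the following property. For every $k$-coloring of $X$ there are points $x_0,\dots,x_m\in X$ of the same color such that $d_\Arr(x_i,x_j)=2\abs{i-j}$ for all $i,j$.
\end{example}

The construction is modeled on the shift graphs of Erd\H{o}s and Hajnal, whose chromatic numbers are large by Ramsey's theorem. To reproduce their behavior in a dimension independent of $m$, we adapt the partite method of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}. The result is first realized by points and axis-parallel rectangles, and then moved to $\R^4$ by a device found in~\cite{PT}. Other coloring obstructions for rectangles and boxes appear in~\cite{CPST,Dam,Dav0}.

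Write $[N]=\{1,\dots,N\}$. By Ramsey's theorem we can fix $N$ so that every $k$-coloring of the $(2m+1)$-subsets of $[N]$ is constant on those contained in some $(3m+1)$-subset.

\begin{definition}\label{system}
Let $W$ be a finite set of words $\omega=\omega_1\dots\omega_N$ in some alphabet, each equipped with a set $M(\omega)\subseteq[N]$ of $3m+1$ \emph{marks}. A \emph{window} of $\omega$ is an interval of $[N]$ that begins and ends with marks of $\omega$ and contains exactly $m+1$ of them. We call $W$ \emph{consistent} if
\begin{equation}\label{consistent}
M(\omega')\cap J=M(\omega)\cap J
\end{equation}
whenever $\omega,\omega'\in W$ agree outside a window $J$ of $\omega$. A coloring $\chi\colon W\times[N]\to[k]$ is \emph{blind} if $\chi(\omega,t)=\chi(\omega',t)$ whenever $\omega$ and $\omega'$ agree outside $\{t\}$.
\end{definition}

Note that~\eqref{consistent} makes $J$ a window of $\omega'$ as well. For a $(2m+1)$-set $S\subseteq[N]$, let $t_S$ be its middle element. Let $W_S$ be the set of words in $W$ for which $S$ is a set of consecutive marks.

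\begin{lemma}\label{step}
For every consistent $W$ and every $(2m+1)$-set $S\subseteq[N]$ there is a consistent $W'$ with the following property. For every blind coloring $\chi$ of $W'$ there is a map $\iota\colon W\to W'$, preserving the sets of marks, such that the coloring $(\omega,t)\mapsto\chi(\iota\omega,t)$ is blind and is constant on $W_S\times\{t_S\}$.
\end{lemma}

\begin{proof}
If $W_S$ is empty, take $W'=W$. Otherwise, call an element of $(W_S\cup\{*\})^h$ a \emph{template} if it contains at least one star. For a template $\ell$ and $\omega\in W$, let $\ell(\omega)\in W^h$ be obtained by replacing each star with $\omega$. By the Hales--Jewett theorem~\cite{HJ}, we can fix $h$ so that every $k$-coloring of $W_S^h$ is constant on $\{\ell(\omega)\colon\omega\in W_S\}$ for some template $\ell$.

For every template $\ell$ and every $\omega\in W$, define a word $\omega^\ell$ as follows. Its letter in position $t_S$ is the pair $(\ell,\omega_{t_S})$. Its letter in any other position $i$ is the $h$-tuple of the $i$th letters of the entries of $\ell(\omega)$. The word $\omega^\ell$ determines both $\ell$ and $\omega$. Set $M(\omega^\ell)=M(\omega)$, and let $W'$ consist of all the words $\omega^\ell$.

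To check consistency, suppose that $\omega^\ell$ and $\xi^{\ell'}$ agree outside a window $J$ of $\omega$. If $\ell$ and $\ell'$ have a star in the same place, then $\omega$ and $\xi$ agree outside $J$, and the consistency of $W$ applies. Suppose they do not. Then $\ell\ne\ell'$, which forces $t_S\in J$. Looking at a star of $\ell$, we find $\varphi\in W_S$ that agrees with $\omega$ outside $J$. Looking at a star of $\ell'$, we find $\psi\in W_S$ that agrees with $\xi$ outside $J$.

By~\eqref{consistent}, $M(\omega)\cap J=M(\varphi)\cap J$. This set consists of $m+1$ consecutive marks of $\varphi$, among which are $t_S$ and the endpoints of $J$. Since $t_S$ is the middle element of $S$, the set equals $S\cap J$. It follows that $J$ is a window of every word in $W_S$, in particular of $\psi$. A second use of~\eqref{consistent} gives
\[
M(\xi)\cap J=M(\psi)\cap J=S\cap J=M(\omega)\cap J.
\]
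Thus $W'$ is consistent.

Let $\chi$ be a blind coloring of $W'$. For $\omega\in W_S$, the color $\chi(\omega^\ell,t_S)$ depends only on the tuple $\ell(\omega)$, and every element of $W_S^h$ is such a tuple. This defines a $k$-coloring of $W_S^h$. Choose $\ell$ by the Hales--Jewett theorem and let $\iota\omega=\omega^\ell$. The induced coloring is constant on $W_S\times\{t_S\}$. It is blind because, with $\ell$ fixed, the $i$th letter of $\omega^\ell$ depends only on $\omega_i$.
\end{proof}

\begin{lemma}\label{ramsey}
There is a consistent $W$ such that, for every blind coloring $\chi$, some word $\omega\in W$ with marks $a_1<\dots<a_{3m+1}$ satisfies
\[
\chi(\omega,a_{m+1})=\chi(\omega,a_{m+2})=\dots=\chi(\omega,a_{2m+1}).
\]
\end{lemma}

\begin{proof}
For each $(3m+1)$-set $T\subseteq[N]$, take the word all of whose letters are $T$, with $T$ as its set of marks. Two such words differ in every position, and no window is all of $[N]$. So these words form a consistent set $W^0$. Enumerate the $(2m+1)$-subsets of $[N]$ as $S_1,\dots,S_q$. Obtain $W^i$ from $W^{i-1}$ by applying Lemma~\ref{step} with $S=S_i$, and let $W=W^q$.

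Pull a blind coloring of $W^q$ back to $W^{q-1},\dots,W^0$ in turn, using the maps provided by the lemma. These maps preserve marks, so the constancy achieved at one stage survives the later ones. We end with a coloring of $W^0$ that is constant on $W^0_S\times\{t_S\}$ for every $S$. Give this color to $S$, or an arbitrary color if $W^0_S$ is empty. By the choice of $N$, there is $T=\{a_1<\dots<a_{3m+1}\}$ whose $(2m+1)$-subsets have the same color. This applies in particular to the sets $\{a_{j-m},\dots,a_{j+m}\}$, $m+1\le j\le2m+1$. The image in $W$ of the word associated with $T$ has the required property.
\end{proof}

\begin{proof}[Proof of Example~\ref{arrangement}]
Take $W$ from Lemma~\ref{ramsey}. List in dictionary order all words of length less than $N$ in its finite alphabet, including the empty word. The words with a given prefix occupy an interval of the list, which starts with the prefix itself. For $(\omega,t)\in W\times[N]$, let $u$ and $v$ be the places of $\omega_1\dots\omega_{t-1}$ and $\omega_N\omega_{N-1}\dots\omega_{t+1}$ in the list. Define
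\[
p(\omega,t)=(5^u,5^{-u},5^v,5^{-v})\in\R^4,
\]
and let $X$ be the set of these points. Since $p(\omega,t)$ does not depend on $\omega_t$, every coloring of $X$ induces a blind coloring.

A \emph{frame} consists of a window $J=[a,b]$ of some $\xi\in W$, together with the letters of $\xi$ outside $J$. Say that $(\omega,t)$ \emph{fits} the frame if $t\in J$ and $\omega$ has these letters outside $J$. Equivalently, $\xi_1\dots\xi_{a-1}$ is a prefix of $\omega_1\dots\omega_{t-1}$, and $\xi_N\dots\xi_{b+1}$ is a prefix of $\omega_N\dots\omega_{t+1}$. This condition has the form
\[
u_1\le u\le u_2,\qquad v_1\le v\le v_2,
\]
with integers $u_1,u_2,v_1,v_2$ determined by the frame. Associate with the frame the hyperplane
\[
5^{-u_2}y_1+5^{u_1}y_2+5^{-v_2}y_3+5^{v_1}y_4=9/2.
\]
At $y=p(\omega,t)$ the left side is at most $4$ if $(\omega,t)$ fits the frame, and at least $5$ otherwise. Distinct frames have distinct pairs $(u_1,v_1)$, hence distinct hyperplanes. Let $\Arr$ be the set of these hyperplanes. Then $d_\Arr$ counts the frames fitted by exactly one of two pairs.

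Let $\omega$ have marks $a_1<\dots<a_{3m+1}$. By consistency, every frame fitted by $(\omega,t)$ comes from a window of $\omega$ itself. So for $m+1\le j\le2m+1$, the frames fitted by $(\omega,a_j)$ correspond to the windows $[a_i,a_{i+m}]$ with $j-m\le i\le j$. Therefore
\[
d_\Arr\bigl(p(\omega,a_j),p(\omega,a_l)\bigr)=2\abs{j-l},\qquad m+1\le j,l\le2m+1.
\]
By Lemma~\ref{ramsey}, these $m+1$ points have the same color for some $\omega$.
\end{proof}

Multiplying the hyperplanes by $\R^{n-4}$ transfers the example to $\R^n$ for any $n\ge4$. Its defining property is preserved by invertible affine maps. Moreover, we can replace each member of $\Arr$ by a smooth probability density on nearby hyperplanes, all of which partition $X$ in the same way. We call the sum $\nu$ of these densities a \emph{smoothing} of $\Arr$. It satisfies $d_\nu=d_\Arr$ on $X$, and $d_\nu\le\#\Arr$ everywhere.

\begin{proof}[Proof of Theorem~\ref{threshold}\,(ii)]
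Let $(X_j,\Arr_j)$ be the example in $\R^n$ with $k=m=j$. Write $x=(x',x_n)$. Rotate the example so that none of its hyperplanes is parallel to the $x_n$-axis. Then shrink it, compress the last coordinate, and translate it so that
\begin{itemize}
\item $X_j\subset D_j:=D((0,\dots,0,j),1/4)$;
\item over the ball $\abs{x'}\le j$, every hyperplane of $\Arr_j$ satisfies $\abs{x_n-j}<1/4$.
\end{itemize}
Let $\nu_j$ be a smoothing of $\Arr_j$ supported on hyperplanes with the second property. These hyperplanes miss $D(0,j-1)$ and every $D_i$ with $i\ne j$.

Let $\nu_0$ be the invariant measure for which $d_{\nu_0}$ is the Euclidean metric. The sum $\nu=\sum_{j\ge0}\nu_j$ is locally finite, so it has a smooth positive density. The projective metric $d_\nu$ dominates the Euclidean one and is therefore complete. On $X_j$ we have
\[
d_{\Arr_j}\le d_\nu\le d_{\Arr_j}+1/2.
\]
Hence every coloring of $\R^n$ with finitely many colors has monochromatic $3$-chains of arbitrarily large diameter.
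\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}\,(iii)]
Continuous pseudometrics that are additive along segments form a closed subset of $C(\Omega\times\Omega)$. Projective metrics are singled out among them by a strict inequality on the $\sigma$-compact set of triples with $z\notin[x,y]$. So they form a $G_\delta$ set, and hence a Baire space.

For an integer $k\ge1$ and a Euclidean ball $V\subseteq\Omega$, let $O(k,V)$ be the set of projective metrics for which there exist $s>0$ and a finite set $X\subset V$ such that every $k$-coloring of $X$ has a monochromatic $s$-chain of diameter greater than $ks$. This set is open, because membership is witnessed by finitely many strict inequalities.

It is also dense. Take $(X,\Arr)$ from Example~\ref{arrangement} with $m=2k$. Given a projective metric $d$ and $\delta>0$, move the example by a similarity so that $X\subset V$ and the $d$-diameter of $X$ is less than $\delta$. Let $\nu$ be a smoothing of $\Arr$. The metric $d+\delta d_\nu$ is projective and differs from $d$ by at most $\delta\,\#\Arr$, where $\#\Arr$ does not depend on $\delta$. In this metric, every $k$-coloring of $X$ has a monochromatic $3\delta$-chain of diameter at least $4k\delta$. Thus $d+\delta d_\nu\in O(k,V)$.

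The intersection of the sets $O(k,V)$, over all $k$ and all balls $V$ with rational center and radius, is a dense $G_\delta$. Each of its members has infinite Nagata dimension on every nonempty open set.
\end{proof}

\section{Concluding remarks}\label{remarks}

Content, rather than measure, enters the proof of Theorem~\ref{main} only through the set $P\setminus G$. This set consists of a neighborhood of $\partial P$ and the centers of balls of abnormally large volume. For complete doubling metrics content and measure are comparable. In general we have no uniform estimate showing that these points carry little volume.

\begin{question}
Does Theorem~\ref{main} hold with $\Hm^n$ in place of $\Hm^n_\infty$, and with $L$ still independent of $d$?
\end{question}

A Busemann-type metric embeds isometrically into $L^1(\nu)$, and hence coarsely into Hilbert space. So do the metrics of Theorem~\ref{threshold}\,(i) embed coarsely into Hilbert space, by virtue of their finite dimension. Parts~(ii) and~(iii) show that the second argument cannot be extended to $n\ge4$.

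\begin{question}
Does every projective metric on a convex domain in $\R^n$, $n\ge4$, admit a coarse embedding into Hilbert space?
\end{question}

\end{document}
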